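\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\Qb}{\mathbb Q}
\newcommand{\KL}{\mathsf{KL}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{DEF}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{Community Detection in Contextual Stochastic Block Models\\ with Arbitrarily Many Layers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study community detection from a Gaussian covariate matrix and $L$ networks, each generated from its own noisy copy of a common labeling of $n$ subjects. For bounded $L$, Gong, Huang and Li showed that detection and weak recovery have a common threshold $F=1$. We let $L$, the degrees and the noise levels depend on $n$. We give a necessary and sufficient condition for strong detection, with no restriction on the layers, and a polynomial-time test that attains it. We prove that $F=1$ remains the weak recovery threshold for every $L$, and is attained in polynomial time, if each layer is either bounded below its Kesten--Stigum threshold or has non-vanishing correlation with the common labeling. Without this proviso $F=1$ can be the wrong threshold, and we determine the correct one for arbitrary layer parameters whenever $L\le n^{1-\Omega(1)}$.

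The lower bounds use a comparison of each layer with an asymmetric erasure channel. The upper bounds use a percolation formula for the second moment of weighted path counts.
\end{abstract}

\tableofcontents

\section{Introduction}

In the two-community stochastic block model (SBM), the communities can be estimated better than by chance exactly when one signal-to-noise ratio exceeds one. This is the Kesten--Stigum (KS) threshold, predicted in \cite{DKMZ11} and established in \cite{MNS15,Mas14,MNS18}. Much recent work asks how the threshold moves when the same subjects are seen through several sources. One network with Gaussian covariates is treated in \cite{DSMM18,LS23}, and several networks with identical labelings in \cite{MN23,CNS22}.

Chen, Liu and Ma \cite{CLM22} studied a model in which each network has its own noisy copy of a common labeling, and Yang, Lin and Sen \cite{YLS24} conjectured its weak recovery threshold. Gong, Huang and Li \cite{GHL26} proved the conjectured formula for a bounded number $L$ of sparse networks, with covariates added. They remark that their recovery results extend to $L=o(\log n)$, with running time $n^{O(\log L)}$, and they expect detection to behave differently when $L$ is unbounded.

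This paper treats unbounded $L$. In this regime many networks can make up for a vanishing correlation between each network and the common labeling. We make three contributions.
\begin{itemize}
\item We characterize strong detection for arbitrary $L$ and arbitrary layer parameters, and give a polynomial-time test.
\item We extend the recovery threshold of \cite{GHL26} to arbitrary $L$, with polynomial running time.
\item We show that weakly correlated layers near or above the KS threshold obey a different criterion, which we determine when there are at most $n^{1-\Omega(1)}$ of them.
\end{itemize}

\subsection{The model and main results}

\begin{DEF}[Contextual multi-layer SBM]
Let $\mu\ge0$. For $1\le\ell\le L$ let $\rho_\ell\in(0,1]$, $0<|\epsilon_\ell|\le1$ and $0<\lambda_\ell\le n/(1+|\epsilon_\ell|)$. Under the planted law $\Pb$, draw $x$ uniformly from $\{\pm1\}^n$ and set $x_\ell(i)=x(i)z_\ell(i)$, where the $z_\ell(i)$ are independent signs with mean $\rho_\ell$. Given the labelings, the graph $G_\ell$ contains each pair $\{i,j\}$ independently with probability $\frac{\lambda_\ell}{n}(1+\epsilon_\ell x_\ell(i)x_\ell(j))$. We observe $G_1,\dots,G_L$ and
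\[
Y=\sqrt{\mu/n}\,xu^\top+Z\in\mathbb R^{n\times p},
\]
where $u$ and $Z$ have independent standard normal entries. Under the null law $\Qb$, we have $Y=Z$ and the $G_\ell\sim\mathcal G(n,\lambda_\ell/n)$ are independent.
\end{DEF}

All parameters, including $L$, are known and may depend on $n$. The only standing assumption is $\gamma:=n/p=O(1)$. The model of \cite{GHL26} has $\rho_\ell\equiv\rho$ and constant parameters.

\begin{DEF}
A test achieves \emph{strong detection} if both of its error probabilities tend to zero. An estimator $\mathcal X\in\mathbb R^{n\times n}\setminus\{0\}$ achieves \emph{weak recovery} if
\[
\liminf_{n\to\infty}\E_\Pb\left[\frac{\langle\mathcal X,xx^\top\rangle}{n\|\mathcal X\|_{\rm F}}\right]>0 .
\]
Randomization is allowed. \emph{Polynomial time} means $(npL)^{O(1)}$ arithmetic operations.
\end{DEF}

Define
\[
s_0=\frac{\mu^2}{\gamma},\qquad s_\ell=\frac{\epsilon_\ell^2\lambda_\ell}{1-\lambda_\ell/n},\qquad
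\theta_\ell(s)=\frac{\rho_\ell^4s}{1-(1-\rho_\ell^4)s}\quad(0\le s\le1),
\]
and
\[
F=\max\Big\{\max_{1\le\ell\le L}s_\ell,\ \ s_0+\sum_{\ell=1}^L\theta_\ell(s_\ell\wedge1)\Big\}.
\]
Apart from the factors $1-\lambda_\ell/n$, this is the function $F$ of \cite{GHL26} when all $s_\ell\le1$, and both exceed one otherwise. Their main theorem states that, for $L=O(1)$, both tasks are impossible if $F<1$ and are solvable in polynomial time if $F>1$.

\begin{thm}[Detection]\label{thm-det}
Strong detection is possible if and only if
\begin{equation}\label{eq-D}
\sum_{\ell=1}^Ls_\ell^3+\frac1{(1-F)_+}\longrightarrow\infty ,
\end{equation}
where $1/0=\infty$. In that case it can be achieved in polynomial time.
\end{thm}

\begin{thm}[Recovery for any number of layers]\label{thm-F}
Suppose that, for a constant $c\in(0,1)$, every layer satisfies $s_\ell\le1-c$ or $\rho_\ell\ge c$. Then weak recovery is possible if and only if $\liminf F>1$. In that case it can be achieved in polynomial time.
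\end{thm}

The hypothesis of Theorem~\ref{thm-F} holds if the $\rho_\ell$ are bounded below, as in \cite{GHL26}. It also holds, for arbitrary $\rho_\ell$, if $F\le1-c$. It cannot simply be dropped, because $F$ overstates the value of the remaining layers. To account for them, let $\delta_\ell=(s_\ell-1)_+\wedge1$, and for $h\in(0,\frac12]$ put
\begin{equation}\label{eq-Fh}
F_h=s_0+\sum_{\ell=1}^L\theta_\ell(\bar s_\ell)+\frac1h\sum_{\ell=1}^L\rho_\ell^2\delta_\ell,
\qquad \bar s_\ell=s_\ell\wedge(1-h\rho_\ell).
\end{equation}

\begin{thm}[The general recovery criterion]\label{thm-gen}
Suppose that, for a constant $c\in(0,1)$,
\begin{equation}\label{eq-H}
\#\{1\le\ell\le L:\ s_\ell>1-c\}\le n^{1-c}.
\end{equation}
Then weak recovery is possible if and only if $\liminf F_h>1$ for some constant $h\in(0,\frac12]$. If also $|s_\ell-1|+\rho_\ell\ge c$ for every layer, then weak recovery can be achieved in polynomial time whenever it is possible.
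\end{thm}

Condition \eqref{eq-H} is automatic for $L\le n^{1-c}$. The theorems also hold along subsequences. For instance, under the hypothesis of Theorem~\ref{thm-F}, $\limsup F\le1$ forces the correlation of every estimator to tend to zero.

\begin{remark}
Take $\mu=0$ and $L\to\infty$ identical layers with a fixed value of $s$. Strong detection is always possible. Weak recovery is possible if and only if
\[
\liminf \frac{L\rho^4s}{1-s}>1\ \ (s<1),\qquad \liminf L\rho^3>0\ \ (s=1),\qquad \liminf L\rho^2>0\ \ (s>1).
\]
The first criterion holds at any growth rate of $L$, and the other two for $L\le n^{1-c}$. The condition $F>1$ can be insufficient even when all layers are subcritical. For $\rho=n^{-1/4}$, $s=1-\rho^2$ and $L=\lceil2\sqrt n\rceil$, we have $F\to2$ but $F_h\to0$.
\end{remark}

\begin{remark}\label{rem-sharp}
Theorem~\ref{thm-gen} becomes false if \eqref{eq-H} is relaxed to allow $\omega(n)$ layers. If $\mu=0$, $s_\ell=2$, $\rho_\ell^2=1/L$ and $L/n\to\infty$, then $F_h\ge1/h$, but weak recovery is impossible. The proof is at the end of Section~\ref{sec-rec-lb}.
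\end{remark}

\subsection{Discussion and related work}

\noindent{\bf Many layers.} Li \cite{Li26} gives conditional computational lower bounds for recovery with $n^{o(1)}$ layers and communities. That paper also stresses that recovery requires an exponentially large second moment. Combined with the second moment bound of \cite{GHL26}, this observation would reach $L=o(n)$ when $F\le1-\Omega(1)$. It cannot go further, since each layer of constant strength multiplies the second moment against $\Qb$ by a constant. For very weakly correlated layers we therefore replace $\Qb$ by the marginal law of the layer. Spectral thresholds for Gaussian multi-view models are studied in \cite{YSL26}. For a single contextual network, Le Minh \cite{LM26} proves that recovery fails on the critical boundary, where cycle statistics still separate different models. Theorems~\ref{thm-det} and~\ref{thm-F} show the same behavior at $F=1$.

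\medskip\noindent{\bf Erasure comparisons.} Bounding information by percolation, through comparison with an erasure channel, is the method of Polyanskiy and Wu \cite{PW20}; see also Abbe and Boix-Adser\`a \cite{AB20}. The link between such comparisons and $\chi^2$-divergence appears in \cite{MP18}. A symmetric erasure channel loses a constant factor for the sparse SBM. We let the erasure rate depend on the input, which produces a graph of mean degree exactly $s_\ell$, at the price of a mean-field tilt in the posterior. The passage from second moments to overlap bounds is in the spirit of \cite{BMV18}.

\medskip\noindent{\bf Path and cycle counts.} Our statistics are the weighted decorated cycles and paths of \cite{GHL26,Li25}, which build on \cite{MNS15,Mas14,HS17}, and we evaluate them by color coding \cite{AYZ95,HS17}. The variance bound of \cite{GHL26} loses a power of $\rho$ whenever two paths meet, which we cannot afford when $\rho\to0$. We instead place the paths in a layered graph, where the second moment becomes a path intersection sum as in \cite{AMM18}. We also limit the time a path spends in each layer.

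\medskip\noindent{\bf Open problems.} Two questions remain. First, we do not determine the recovery threshold when $n^{1-o(1)}$ or more weakly correlated layers lie near or above the KS threshold. By Remark~\ref{rem-sharp}, the criterion must change in that range. Second, when the signal comes from layers with both $s_\ell\to1$ and $\rho_\ell\to0$, our estimator attains the threshold but we do not know how to compute it in polynomial time.

\subsection{Notation and paper organization}

For $\sigma\in\{\pm1\}^n$ and $S\subset[n]$, write $\sigma_S=\prod_{i\in S}\sigma(i)$ and $M(\sigma)=\sum_i\sigma(i)$. We write $I$ for mutual information, $\KL$ for relative entropy, and $C$ for constants that may change between lines. For $s<1$ put $\chi_\ell(s)=\rho_\ell^4s/(1-s)$, so that $\theta_\ell=\chi_\ell/(1+\chi_\ell)$.

When one layer is under discussion, we drop the index $\ell$ and write $\sigma=x_\ell$. For a pair $e$, let
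\[
a_e=\epsilon\,\frac{G(e)-\lambda/n}{1-\lambda/n}.
\]
Under $\Qb$ the $a_e$ are i.i.d.\ in $[-1,1]$, with mean zero and variance $\eta:=s/n$. Given $\sigma$, their planted law has density $\prod_e(1+a_e\sigma_e)$. We use no other property of a layer. Multiplying the $a_e$ by independent Bernoulli variables preserves these properties and lowers $s$ to any desired value; we call this \emph{thinning}. Likewise, $s_0$ can be lowered by adding Gaussian noise to $Y$ and rescaling.

Section~\ref{sec-lb} proves the lower bounds. Section~\ref{sec-alg} introduces the statistics, and Section~\ref{sec-ana} analyzes them and completes the proofs of the theorems. The proofs of several lemmas are deferred to the appendices.

\section{Information-theoretic lower bounds}\label{sec-lb}

For labelings $x,x'$, let $y(i)=x(i)x'(i)$ and $R=\langle x,x'\rangle/n$. If $\Lambda_x$ is the density of one layer given $x$ with respect to its null law, then
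\begin{equation}\label{eq-K}
\cK(x,x'):=\E_\Qb[\Lambda_x\Lambda_{x'}]=\E\prod_e(1+\eta v_e),
\end{equation}
where the $v(i)$ are independent signs with means $\rho^2y(i)$. The next lemma is proved in Appendix~\ref{app-K}.

\begin{lemma}\label{lem-K}
\begin{enumerate}
\item[(a)] If $s<1$, then $\cK\le(1-s)^{-1/2}e^{n\chi(s)R^2/2}$.
\item[(b)] If $0<t<t'\le1$, then $\cK\le e^{n(s-t)_+/2}(1-t/t')^{-1/2}e^{n\theta(t')R^2/2}$.
\item[(c)] The Fourier coefficients of $\cK$, as a function of $y$, are nonnegative. If $s<1$, they are at most those of $\exp\big(\frac{s^3}{6(1-s)}+\frac12n\chi(s)R^2\big)$.
\end{enumerate}
\end{lemma}

For the covariates, the analogue of \eqref{eq-K} given $(x,u)$ and $(x',u')$ is $e^{\mu R\langle u,u'\rangle}$. As in \cite{GHL26}, we truncate $\|u\|$. Integrating first over $u'$ gives, for $\iota>0$,
\begin{equation}\label{eq-Y}
\E_{u,u'}\big[e^{\mu R\langle u,u'\rangle};\ \|u\|^2\le(1+\iota)p\big]\le e^{(1+\iota)ns_0R^2/2}.
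\end{equation}
The truncation event has probability $1-o(1)$, since $p\to\infty$. We will also use the standard bounds, for uniform $y$,
\begin{equation}\label{eq-R}
\E e^{tnR^2/2}\le(1-t)^{-1/2}\quad(0\le t<1),\qquad \Pb(R=r)\le e^{-n(r^2/2+r^4/12)}.
\end{equation}

\subsection{The detection lower bound}

\begin{proposition}\label{prop-det-lb}
If $F\le1-\tau$ for a constant $\tau>0$ and $\sum_\ell s_\ell^3=O(1)$, then $\Pb$ is contiguous to $\Qb$.
\end{proposition}

\begin{proof}
Fix $\iota$ small in terms of $\tau$. Let $\widetilde\Lambda$ be the density of the data on the event $\|u\|^2\le(1+\iota)p$. By \eqref{eq-Y},
\[
\E_\Qb\widetilde\Lambda^2\le\E_y\Big[e^{(1+\iota)ns_0R^2/2}\prod_\ell\cK_\ell\Big].
\]
Every factor has nonnegative Fourier coefficients, so the right side is increasing in these coefficients. For each layer with $\chi_\ell(s_\ell)\le\iota$, we may thus replace $\cK_\ell$ by the function in Lemma~\ref{lem-K}(c). These layers satisfy $\chi_\ell\le(1+\iota)\theta_\ell$, and their prefactors have a bounded product.

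Since $\sum_\ell\theta_\ell(s_\ell)\le1$, at most $1+1/\iota$ layers remain. To them we apply Lemma~\ref{lem-K}(b) with $t=s_\ell$ and $t'=(1+\iota)s_\ell$, noting that $\theta_\ell(t')\le(1+C_\tau\iota)\theta_\ell(s_\ell)$. For small $\iota$ we obtain
\[
\E_\Qb\widetilde\Lambda^2\le C\,\E e^{(1-\tau/2)nR^2/2}=O(1).
\]
Hence $\Pb(A)\le o(1)+C\sqrt{\Qb(A)}$ for every event $A$.
\end{proof}

\subsection{The recovery lower bound}\label{sec-rec-lb}

Let $x'$ be a sample from the posterior of $x$, and let $R$ be its overlap with $x$. By Cauchy--Schwarz, the expected correlation of any estimator is at most $(\E R^2)^{1/2}$, where
\begin{equation}\label{eq-overlap}
\E R^2=\frac1{n^2}\sum_{i,j}\E\big(\E[x(i)x(j)\mid\text{data}]^2\big).
\end{equation}
Our first lemma bounds the law of $R$ by a second moment. It allows any reference measure and tolerates some extra data.

\begin{lemma}\label{lem-rep}
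Let $\cD$ and $\cD'$ be conditionally independent given a hidden variable $\omega$. Suppose that $\cD$ has conditional density $\Lambda_\omega$ with respect to a probability measure $Q$. For a set $E$ of pairs, let $\zeta=\E[\mathbf 1_E(\omega,\omega')\,\E_Q\Lambda_\omega\Lambda_{\omega'}]$, where $\omega,\omega'$ are independent samples from the prior.
\begin{enumerate}
\item[(a)] If $\omega'$ is drawn from the posterior given $\cD$, then $\Pb((\omega,\omega')\in E)\le\sqrt\zeta$.
\item[(b)] If $\omega'$ is drawn from the posterior given $(\cD,\cD')$ and $\zeta<1$, then
\[
\Pb((\omega,\omega')\in E)\le\frac{2I(\omega;\cD')+2\log2}{\log(1/\zeta)}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z=\E_\omega\Lambda_\omega$ and $Z_E=\E_{\omega,\omega'}[\mathbf 1_E\Lambda_\omega\Lambda_{\omega'}]\le Z^2$. The probability in (a) is $\E_Q[Z_E/Z]\le\E_Q\sqrt{Z_E}\le\sqrt\zeta$. The relative entropy of the law of $(\cD,\omega,\omega')$ in (b) with respect to its law in (a) equals
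\[
I(\omega;\omega'\mid\cD)\le I(\omega;\cD'\mid\cD)\le I(\omega;\cD').
\]
Part (b) follows by applying the data processing inequality to $\mathbf 1_E$.
\end{proof}

A \emph{channel} is the law $Q$ of a mean-zero variable $a\in[-1,1]$. On input $b=\pm1$ it outputs a sample from $(1+ab)Q(da)$. The \emph{erasure channel} with rates $\alpha_+,\alpha_-$ outputs $b$ with probability $\alpha_b$, and a blank otherwise.

\begin{lemma}\label{lem-erasure}
Let a finitely valued real variable $U$, data $\cD$, and finitely many signs have any joint law. Pass the signs through channels with independent noise. If each channel $Q$ is replaced by the erasure channel with rates $\alpha_\pm=\E_Q[a^2(1\pm a)]$, then neither $I(U;\cD,\text{\rm outputs})$ nor $\E(\E[U\mid\cD,\text{\rm outputs}]^2)$ decreases.
\end{lemma}

\begin{proof}
Replace one channel at a time, and condition on $\cD$ and the other outputs. This reduces the claim to a single non-constant sign $b$ and no other data. For $|m|<1$ let $J(m)=\E_Q[a^2/(1+am)]$. Bayes' formula gives
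\[
\operatorname{Var}(\E[U\mid a])=\operatorname{Cov}(U,b)^2J(\E b),\qquad I(U;a)=\E\,\phi(\E[b\mid U])-\phi(\E b),
\]
where $\phi(m)=\E_Q[(1+am)\log(1+am)]$ satisfies $\phi''=J$. So it suffices to show that the replacement does not decrease $J$. Convexity in $a$ gives
\[
\frac1{1+am}\le\frac{1+a}{2(1+m)}+\frac{1-a}{2(1-m)},\qquad\text{hence}\qquad J(m)\le\frac{\alpha_+}{2(1+m)}+\frac{\alpha_-}{2(1-m)}.
\]
The erasure channel has $a=\pm1$ with $Q$-probability $\alpha_\pm/2$, so its function $J$ is at least the right side.
\end{proof}

For a layer, the rates are $\alpha_\pm=\eta\pm\eta'$ with $|\eta'|\le\eta$. The resulting \emph{erasure layer} $H$ is a graph that contains $e$ with probability $\alpha_{\sigma_e}$ and records $\sigma_e$ on each of its edges. The next two lemmas, proved in Appendices~\ref{app-info} and~\ref{app-faint}, come from its component structure.

\begin{lemma}\label{lem-info}
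Every layer satisfies $I(x;G)\le Cn\rho^2(\rho+\delta)+C\log n$, where $\delta=(s-1)_+\wedge1$ and $C$ is absolute.
\end{lemma}

\begin{lemma}\label{lem-faint}
Fix $c,A>0$ and suppose that $s\le1-c$ and $n\rho^4\le A$. Let $\Lambda_x$ be the density of $H$ given $x$ with respect to the marginal law of $H$. There is a function $\mathsf e\ge0$ with $\E\,\mathsf e(x)\le o(1)\,n\chi(s)$ such that, for all $x,x'$,
\[
\E_H[\Lambda_x\Lambda_{x'}]\le\exp\big(\tfrac12n\chi(s)R^2+\mathsf e(x)+\mathsf e(x')\big).
\]
The $o(1)$ term depends only on $c$, $A$ and $n$.
\end{lemma}

The error in Lemma~\ref{lem-faint} is small relative to $n\chi(s)$, however small that quantity is. This is what lets us add up any number of layers.

\begin{proposition}\label{prop-rec-lb}
Assume \eqref{eq-H}. If $F_h\le1+o(1)$ for some $h=h_n\to0$, then the quantity \eqref{eq-overlap} tends to zero.
\end{proposition}

\begin{proof}
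Fix $r\in(0,1)$ and a small $\iota>0$. For large $n$ we have $h<c$, so $\bar s_\ell=s_\ell$ whenever $s_\ell\le1-c$. We divide the layers into four classes.

Let $\cL_1$ contain the layers with $s_\ell>\bar s_\ell$ and $\theta_\ell(\bar s_\ell)\le\frac12$. They satisfy $\theta_\ell(\bar s_\ell)\ge\chi_\ell(\bar s_\ell)/2\ge\rho_\ell^3/(4h)$. Hence $\sum_{\cL_1}\rho_\ell^2(\rho_\ell+\delta_\ell)\le4hF_h=o(1)$. Also $|\cL_1|\le n^{1-c}$. Write $\cD'$ for these layers. Conditional independence and Lemma~\ref{lem-info} give
\[
I(x;\cD')\le\sum_{\ell\in\cL_1}I(x;G_\ell)=o(n).
\]

Let $\cL_2$ contain the other layers with $s_\ell>1-c$ or $\chi_\ell(s_\ell)>\iota$. Then $|\cL_2|\le n^{1-c}+O(1/\iota)$. A layer of $\cL_2$ with $s_\ell>\bar s_\ell$ has $\theta_\ell(\bar s_\ell)>\frac12$, so there are at most two such layers. Each has $\rho_\ell^3>h$ and $\rho_\ell^2\delta_\ell\le2h$, and therefore $s_\ell-\bar s_\ell\le2h^{1/3}+h=o(1)$. Lemma~\ref{lem-K}(b) with $t'=\bar s_\ell$ and $t=(1-1/n)\bar s_\ell$ yields
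\[
\prod_{\ell\in\cL_2}\cK_\ell\le\exp\Big(o(n)+\tfrac12nR^2\sum_{\ell\in\cL_2}\theta_\ell(\bar s_\ell)\Big).
\]

All remaining layers have $s_\ell\le1-c$ and $\chi_\ell(s_\ell)\le(1+\iota)\theta_\ell(s_\ell)$. Let $\cL_3$ contain those with $n\rho_\ell^4>1/\iota$. They satisfy $s_\ell\le\iota n\chi_\ell(s_\ell)$, so Lemma~\ref{lem-K}(a) gives
\[
\cK_\ell\le\exp\big(\tfrac12n\chi_\ell(s_\ell)(R^2+\iota/c)\big).
\]

Let $\cL_4$ contain the rest, and replace each of them by its erasure layer. By Lemma~\ref{lem-erasure}, this does not decrease \eqref{eq-overlap}. Let $\mathsf e_\ell$ be given by Lemma~\ref{lem-faint} with $A=1/\iota$.

Call $\omega=(x,u)$ \emph{good} if $\|u\|^2\le(1+\iota)p$ and $\sum_{\cL_4}\mathsf e_\ell(x)\le\iota n$. By Markov's inequality, $\omega$ is good with probability $1-o(1)$. Let $E$ be the set of good pairs with $|R|\ge r$. Let $\cD$ consist of $Y$ and the layers outside $\cL_1$. Take $Q$ to be the product of the null laws of $Y$ and of the layers in $\cL_2\cup\cL_3$, and the marginal laws of the layers in $\cL_4$. The bounds above, together with \eqref{eq-Y} and \eqref{eq-R}, give
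\[
\zeta\le e^{C\iota n+o(n)}\,\E\big[e^{nR^2/2};\ |R|\ge r\big]\le\exp\big(-nr^4/12+C\iota n+o(n)\big),
\]
with $C$ depending only on $c$. For small $\iota$ this is $e^{-\Omega(n)}$. Lemma~\ref{lem-rep}(b) now shows that the posterior overlap satisfies $\Pb(|R|\ge r)=o(1)$. Since $r$ is arbitrary, $\E R^2\to0$.
\end{proof}

\begin{proof}[Proof of Remark~\ref{rem-sharp}]
Reveal each $x_\ell$ multiplied by an independent uniform sign. The layer can be simulated from this vector. With respect to the uniform law, its second moment kernel is
\[
\tfrac12\prod_i(1+\rho^2y(i))+\tfrac12\prod_i(1-\rho^2y(i))\le\cosh(\rho^2nR)\le e^{\rho^4n^2/2}.
\]
The product over all layers is at most $e^{n^2/(2L)}=e^{o(n)}$. By \eqref{eq-R} and Lemma~\ref{lem-rep}(a), $\E R^2\to0$.
\end{proof}

\section{Algorithms based on counting paths and cycles}\label{sec-alg}

\begin{DEF}[Layered graph]
The vertices are the \emph{hubs} $i\in[n]$, the \emph{copies} $(i,\ell)$ and the \emph{features} $f\in[p]$. Each edge $e$ carries a value $a_e$ and a weight $\eta_e$.
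\begin{itemize}
\item A \emph{link} joins $i$ to $(i,\ell)$. It has $a_e=\rho_\ell$ and $\eta_e=\rho_\ell^2$.
\item A \emph{layer edge} joins $(i,\ell)$ to $(j,\ell)$. Its value is the variable $a_{\{i,j\}}$ of layer $\ell$, and $\eta_e=s_\ell/n$.
\item A \emph{feature edge} joins $i$ to $f$. It has $a_e=\sqrt{\mu/n}\,Y(i,f)$ and $\eta_e=\mu/n$.
\end{itemize}
The \emph{star} of subject $i$ is the tree formed by its hub and its links. A self-avoiding path or cycle is \emph{proper} if its intersection with each star is connected or empty. A proper cycle must also visit at least three subjects. For a subgraph $S$, write $a_S=\prod_{e\in S}a_e$ and $\eta_S=\prod_{e\in S}\eta_e$.
\end{DEF}

Contracting the links turns proper paths and cycles into the decorated ones of \cite{GHL26}. The advantage of the layered graph is the next lemma: up to the factor $\Gamma$, the moments of $a_S$ are the probabilities in a bond percolation with parameters $\eta_e$.

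\begin{lemma}\label{lem-mom}
Let $S,S'$ be two proper cycles, or two proper paths from hub $i$ to hub $j$. Then $\E_\Qb a_S=0$ and $\E_\Qb[a_Sa_{S'}]=\eta_S\mathbf 1\{S=S'\}$. Moreover, $\E_\Pb a_S=\eta_S$ for cycles and $\E_\Pb[a_Sx(i)x(j)]=\eta_S$ for paths. Finally,
\[
\E_\Pb[a_Sa_{S'}]=\Gamma\,\eta_{S\cup S'},\qquad0\le\Gamma\le2\cdot3^{t}(1+3\mu/n)^{|S|},
\]
where $|S|$ is the number of edges of $S$ and $t$ is the number of features of degree four in $S\cup S'$. If $S$ and $S'$ are vertex-disjoint, then $\Gamma=1$.
\end{lemma}

\begin{lemma}[Color coding]\label{lem-color}
Let $\Phi=\sum_Sa_S$, where $S$ ranges over one of the families used below, and suppose that each $S$ visits at most $m$ subjects and features in total. In time $e^{O(m)}(npL)^{O(1)}$, one can compute a randomized $\widetilde\Phi$ such that $\E[\widetilde\Phi\mid\text{\rm data}]=\Phi$ and $\E(\widetilde\Phi-\Phi)^2\le\E\Phi^2/n$, under both $\Pb$ and $\Qb$.
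\end{lemma}

These lemmas are proved in Section~\ref{sec-mom} and Appendix~\ref{app-color}.

\subsection{The detection statistic and its guarantees}

First lower $s_0,\dots,s_L$ so that each is at most one. If $\sum_{\ell\ge1}\rho_\ell^4s_\ell>2$, discard layers until this sum lies in $[1,2]$. If anything was changed, the new parameters have $F\ge1$, so \eqref{eq-D} is preserved.

Let $k=\lfloor\log\log n\rfloor$, and let $\Psi=\sum_Sa_S$, summed over the proper cycles with at most $k$ subjects. Put $\rho_0=1$. Define a symmetric form of the transfer matrix of \cite{GHL26} by
\[
\mathbf P_{\ell\ell}=s_\ell,\qquad \mathbf P_{\ell\ell'}=\rho_\ell^2\rho_{\ell'}^2\sqrt{s_\ell s_{\ell'}}\quad(\ell\ne\ell'),\qquad 0\le\ell,\ell'\le L,
\]
and let $\beta_k=\sum_{m=3}^k\operatorname{tr}(\mathbf P^m)/(2m)$. The test rejects $\Qb$ when $\widetilde\Psi\ge\beta_k/2$.

\begin{proposition}\label{prop-det}
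For large $n$,
\[
\E_\Qb\Psi^2\le\beta_k,\qquad\E_\Pb\Psi=(1-o(1))\beta_k,\qquad\operatorname{Var}_\Pb\Psi\le3\beta_k.
\]
If \eqref{eq-D} holds, then $\beta_k\to\infty$.
\end{proposition}

\subsection{The recovery statistic and its guarantees}

A \emph{view} is a layer or a feature. A proper path between hubs splits at its hubs into \emph{steps}. Each step passes through one view, and consecutive steps use different views. Choose integer cutoffs $k_\ell\ge1$, and call the path \emph{admissible} if each step in layer $\ell$ has at most $k_\ell$ layer edges. Set
\[
g_\ell=\sum_{d=0}^{k_\ell}s_\ell^d,\qquad\xi_\ell=\rho_\ell^4(g_\ell-1),\qquad\xi_f=\frac{\mu^2}n,\qquad B_\ell=\rho_\ell^6\sum s_\ell^{d+d_1+d_2}.
\]
The last sum is over $d,d_1,d_2\ge0$ such that both $d+d_1$ and $d+d_2$ lie in $[1,k_\ell]$. The quantity $\xi_v$ is the total weight of a step through the view $v$, and $B_\ell$ is the total weight of a step that forks inside layer $\ell$. Provided that at least two views have $\xi_v>0$, define $\varsigma>0$ by
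\begin{equation}\label{eq-vs}
\sum_v\frac{\xi_v}{\varsigma+\xi_v}=1.
\end{equation}
When $\varsigma>1$, let $\aleph=\lceil\log n/\log\varsigma\rceil$. For $i\ne j$ put
\[
\Phi_{ij}=n\varsigma^{-\aleph}\sum_Sa_S,
\]
summed over the admissible paths with $\aleph$ steps from hub $i$ to hub $j$.

\begin{proposition}\label{prop-rec}
Suppose that $s_0=O(1)$ and that, for a constant $\kappa\in(0,\frac14)$,
\begin{gather}
\varsigma\ge1+\Omega(1),\qquad\max_v\xi_v=O(\varsigma),\qquad\sum_\ell B_\ell=O(\varsigma^2),\label{eq-C1}\\
\max_\ell\rho_\ell^2g_\ell k_\ell\le n^{\kappa+o(1)},\qquad\max_\ell k_\ell^2g_\ell\le n^{1-4\kappa+o(1)}.\label{eq-C2}
\end{gather}
Then
\begin{equation}\label{eq-goal}
\E_\Pb[\Phi_{ij}x(i)x(j)]=\Omega(1)\qquad\text{and}\qquad\E_\Pb\Phi_{ij}^2=O(1).
\end{equation}
\end{proposition}

Any statistic satisfying \eqref{eq-goal} gives weak recovery. Indeed, clipping $\Phi_{ij}$ to $[-A,A]$ changes the first expectation by at most $\E\Phi_{ij}^2/A$, so it stays $\Omega(1)$ for a large constant $A$. Let $\mathcal X_{ij}$ be a random sign whose mean is the clipped value divided by $A$, and let $\mathcal X_{ii}=1$. Then $\|\mathcal X\|_{\rm F}=n$ and $\E\langle\mathcal X,xx^\top\rangle=\Omega(n^2)$. By Lemma~\ref{lem-color}, this takes polynomial time if the paths have length $O(\log n)$.

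\section{Statistical analysis of the counts}\label{sec-ana}

\subsection{Moments and excursions}\label{sec-mom}

\begin{proof}[Proof of Lemma~\ref{lem-mom}]
The claims under $\Qb$ hold because the edges other than links are independent and centered, and they determine the links of $S$.

Under $\Pb$, give the vertices $i$, $(i,\ell)$ and $f$ the spins $x(i)$, $x_\ell(i)$ and $u(f)$. Let $\sigma_e$ be the product of the spins at the ends of $e$. On a link, $\sigma_e$ is the corresponding $z_\ell(i)$. Given the spins, the other edges are independent and satisfy $\E a_e=\eta_e\sigma_e$. Further, $\E a_e^2=\eta_e+\eta_e'\sigma_e$ on a layer edge, with $|\eta_e'|\le\eta_e$, and $\E a_e^2=\eta_e(1+\eta_eu(f)^2)$ on a feature edge.

All degrees in $S\triangle S'$ are even. So the product of $\sigma_e$ over its non-link edges equals the product of $z_\ell(i)$ over its links, times $\prod_fu(f)^{\deg f}$. In particular, it does not depend on $x$.

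The shared layer edges project to a forest on the subjects, unless $S=S'$ is a cycle without features. Given $z$, the signs $\sigma_e$ on a forest are independent and uniform, so averaging over $x$ removes the terms $\eta_e'\sigma_e$. In the exceptional case it gives an extra factor in $[0,2]$. Averaging over $z$ supplies a second factor $\rho_\ell$ for each link of $S\triangle S'$. We are left with $\eta_{S\cup S'}$ times a factor for each feature.

This factor is $\E u^2=1$ for a feature on only one of $S,S'$. For a feature on both, it is $\E u^4=3$, $\E[u^2(1+\frac\mu nu^2)]$ or $\E(1+\frac\mu nu^2)^2$, according as zero, one or two of its edges are shared. This proves the bounds on $\Gamma$. The first moments follow by the same computation, with no shared edges.
\end{proof}

Let $W_m=\sum\xi_{v_1}\cdots\xi_{v_m}$, summed over the sequences of views in which consecutive terms differ, with $W_0=1$.

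Call the vertex sequence of a path, with the subject indices erased, its \emph{pattern}. A proper path with $m\ge1$ non-link edges and $m_0$ interior features visits $m-1-m_0$ subjects other than those at its ends. This gives the following \emph{counting rule}. The total weight of the paths with given ends and a given pattern is at most $1/n$ times the product of
\begin{itemize}
\item $\rho_\ell^2$ for each link and $s_\ell$ for each layer edge;
\item $\mu^2/n$ for each interior feature and $\mu$ for each end that is a feature.
\end{itemize}
In particular, the admissible paths with $m$ steps between two given hubs have total weight at most $W_m/n$.

Now let $S,S'$ be as in Lemma~\ref{lem-mom}, with a common vertex, and suppose that they respect the cutoffs. Delete from $S'$ the edges of $S$, and cut what remains at the vertices of $S$. The pieces are the \emph{excursions} of $S'$ from $S$. The weight $\eta_{S\cup S'}$ is $\eta_S$ times the product of their weights.

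Every excursion has a non-link edge, since $S$ meets each star in a connected set and stars are trees. Call an excursion \emph{long} if it contains a hub, and \emph{short} otherwise. A short excursion stays in one layer. Put $\nu(\alpha)=1$, $\mu$ or $\rho_\ell^2g_\ell$ according as the vertex $\alpha$ is a hub, a feature or a copy in layer $\ell$. By the counting rule, the excursions from $\alpha$ to $\alpha'$ have total weight at most
\begin{equation}\label{eq-exc}
\frac{g_\ell}n\quad\text{(short, in layer $\ell$)},\qquad\quad\frac{\nu(\alpha)\nu(\alpha')W_m}{n}\quad\text{(long, containing $m$ complete steps)}.
\end{equation}

\subsection{Proof of Proposition~\ref{prop-det}}

List the $m$ subjects of a cycle in order, together with the layer used between consecutive subjects, writing $0$ for a feature. Each cycle has $2m$ such listings. As $k^2=o(n\wedge p)$, we get $\sum_S\eta_S=(1-o(1))\beta_k$, and this sum is at most $\beta_k$. Lemma~\ref{lem-mom} gives the first two claims.

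For the variance, vertex-disjoint pairs contribute nothing, and the pairs $S=S'$ contribute at most $(2+o(1))\beta_k$. For the other pairs, use \eqref{eq-exc} with all cutoffs equal to $k$. The preprocessing ensures that $\mu=O(1)$, $g_\ell\le k+1$ and $W_m\le(3k)^m$. A cycle $S$ has at most $3k$ edges, so all possible excursions from $S$ have total weight $k^{O(k)}/n=n^{-1+o(1)}$. A cycle $S'\ne S$ that meets $S$ is determined by a nonempty set of excursions and by one of at most $2^{3k}$ sets of shared edges. Since $\Gamma=n^{o(1)}$, these pairs contribute $n^{-1+o(1)}\beta_k$.

It remains to bound $\beta_k$ from below. The matrix $\mathbf P$ is the sum of the diagonal matrix with entries $(1-\rho_\ell^4)s_\ell$ and the rank-one matrix $bb^\top$, where $b_\ell=\rho_\ell^2\sqrt{s_\ell}$. So it is positive semidefinite, with nonnegative entries. Let $\lambda$ be its largest eigenvalue. Then $\lambda\ge\max_\ell s_\ell$, and $\lambda\mathbb I\succeq\mathbf P$ implies
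\[
\sum_{\ell=0}^L\frac{\rho_\ell^4s_\ell}{\lambda-(1-\rho_\ell^4)s_\ell}\le1 .
\]
If $\lambda<1$, it follows that $s_0+\sum_\ell\theta_\ell(s_\ell)\le\lambda$. Hence $\lambda\ge F\wedge1$ in all cases, and
\[
\beta_k\ge\max\Big\{\frac16\sum_{\ell=1}^Ls_\ell^3,\ \sum_{m=3}^k\frac{(F\wedge1)^m}{2m}\Big\}.
\]
This tends to infinity under \eqref{eq-D}.\qed

\subsection{Proof of Theorem~\ref{thm-det}}

If \eqref{eq-D} fails, Proposition~\ref{prop-det-lb} applies along a subsequence and rules out strong detection. If it holds, then Proposition~\ref{prop-det}, Lemma~\ref{lem-color} and Chebyshev's inequality bound both error probabilities of our test by $O(1/\beta_k+1/n)=o(1)$. The cycles visit at most $2k$ subjects and features, so the test runs in polynomial time.\qed

\subsection{Proof of Proposition~\ref{prop-rec}}

Note that $\mu=O(1)$ and $\aleph=O(\log n)$. By \eqref{eq-C2}, the paths have length $o(\sqrt n)$.

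Let $\phi_v=\varsigma/(\varsigma+\xi_v)$. By \eqref{eq-vs}, $\sum_v\xi_v\phi_v=\varsigma$ and $\sum_{v'\ne v}\xi_{v'}\phi_{v'}=\varsigma\phi_v$. So inserting the factor $\phi_{v_m}$ in the sum defining $W_m$ turns that sum into $\varsigma^m$. By \eqref{eq-C1} we have $\phi_v=\Omega(1)$, and therefore
\[
\varsigma^m\le W_m\le C\varsigma^m\qquad(m\ge0).
\]

\medskip\noindent{\bf The mean.} Sequences of $\aleph$ views that repeat a feature have total weight at most $C\aleph^2\varsigma^{\aleph-2}\sum_f\xi_f^2=o(\varsigma^\aleph)$. For patterns with distinct features, the counting rule is exact up to a factor $1-o(1)$. Hence $\sum_S\eta_S\ge(1-o(1))\varsigma^\aleph/n$, and $\E[\Phi_{ij}x(i)x(j)]\ge1-o(1)$.

\medskip\noindent{\bf The second moment.} Let $T$ be the number of excursions of $S'$ from $S$, oriented from $i$ to $j$. A feature of degree four is the last vertex of an excursion, so $t\le T$ in Lemma~\ref{lem-mom}. We must therefore show that
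\begin{equation}\label{eq-sum}
\sum_{S,S'}3^T\eta_{S\cup S'}=O(\varsigma^{2\aleph}/n^2).
\end{equation}
We will use that $\sum_S\eta_S\le C\varsigma^\aleph/n$. Given $S$, the path $S'$ is determined by its ordered list of excursions.

Fix $S$. Let $\varepsilon_1$ be the total weight of all possible short excursions. Let $\varepsilon_2$ be the total weight of all possible long ones, after the weight of an excursion with $m\le\aleph$ complete steps is divided by $\varsigma^m$. The path $S$ uses at most $\aleph$ layers and has at most $\aleph(k_\ell+1)$ vertices in layer $\ell$. By \eqref{eq-exc} and \eqref{eq-C2},
\[
\varepsilon_1\le\frac{4\aleph^3}{n}\max_\ell k_\ell^2g_\ell\le n^{-4\kappa+o(1)},\qquad
\varepsilon_2\le\frac{C\aleph}n\Big(\sum_{\alpha\in S}\nu(\alpha)\Big)^2\le n^{2\kappa-1+o(1)}.
\]

\emph{Case 1: no long excursion.} This includes $S'=S$. The sum over $S'$ is at most $\eta_S\sum_{T\ge0}(3\varepsilon_1)^T\le2\eta_S$. The contribution to \eqref{eq-sum} is $O(\varsigma^\aleph/n)$, which suffices because $\varsigma^\aleph\ge n$.

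\emph{Case 2: $T\ge2$, with at least one long excursion.} The excursions contain at most $\aleph$ complete steps in all. So the sum over $S'$ is at most
\[
\eta_S\,\varsigma^\aleph\sum_{T\ge2}T3^T\varepsilon_2(\varepsilon_1+\varepsilon_2)^{T-1}=\eta_S\cdot o(\varsigma^\aleph/n).
\]

\emph{Case 3: $T=1$, with a long excursion.} The two paths agree from $i$ to a vertex $\alpha$ and from a later vertex $\alpha'$ to $j$. In between they form two internally disjoint branches. If the branch of $S$ has no hub, the pair belongs to Case 1 with $S$ and $S'$ exchanged. So assume that both branches contain a hub.

Let $m$ and $m'$ be the numbers of complete steps in the two common parts. If $\alpha$ is not a hub, the paths fork inside a step. For a fork in layer $\ell$, there are $d$ shared layer edges, then $d_1$ and $d_2$ separate ones, and three links. Such forks have total weight $B_\ell$. Forks at features have total weight $p\cdot\frac\mu n\cdot\mu^2=\mu s_0$. Put $B=\mu s_0+\sum_\ell B_\ell$.

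Let $o,o'\in\{0,1\}$ indicate forks inside a step at $\alpha,\alpha'$. Each branch then has $\aleph-m-m'-o-o'$ complete steps. By the counting rule, each branch gives a factor $1/n$. The common parts give no such factor, because their ends $\alpha,\alpha'$ are summed over. The contribution is at most
\[
\frac3{n^2}\sum_{m,m',o,o'}W_mW_{m'}B^{o+o'}W_{\aleph-m-m'-o-o'}^2\le\frac{C\varsigma^{2\aleph}}{n^2}\cdot\frac{(1+B/\varsigma^2)^2}{(1-1/\varsigma)^2}.
\]
By \eqref{eq-C1}, this proves \eqref{eq-sum}.\qed

\subsection{Proof of Theorem~\ref{thm-gen}}

Suppose that $\liminf F_h\le1$ for every constant $h$. Then $F_{h_n}\le1+o(1)$ along a subsequence, for some $h_n\to0$, and Proposition~\ref{prop-rec-lb} rules out weak recovery.

Conversely, let $F_h\ge1+3\tau$ for all large $n$, with constants $h,\tau>0$. Put $w_\ell=\rho_\ell^2\delta_\ell$ and $\mathsf W=\sum_\ell w_\ell$. For each large $n$, one of the following three cases holds, with constants independent of $n$. In each case we construct a statistic satisfying \eqref{eq-goal}. We use two consequences of \eqref{eq-vs}:
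\[
\sum_v\xi_v\le\varsigma+\max_v\xi_v,\qquad\text{and}\qquad \varsigma\ge\sum_v\frac{\xi_v}{1+\xi_v}\ \text{ if this sum exceeds one}.
\]

\medskip\noindent{\bf Case I: $s_0+\sum_\ell\theta_\ell(\bar s_\ell)\ge1+\Omega(1)$.} Lower $s_0$ to at most $2$, and thin each layer to $\bar s_\ell$, so that $\rho_\ell\le(1-s_\ell)/h$. Discard the layers with $1-s_\ell<n^{-1/3+c/6}$. By \eqref{eq-H} there are at most $n^{1-c}$ of them. Each has $\theta_\ell\le(1-s_\ell)^3/h^4=O(n^{-1+c/2})$, so the sum decreases by $o(1)$.

Take $k_\ell=\lceil A/(1-s_\ell)\rceil$ for a large constant $A$. Then
\[
(1-e^{-A})\chi_\ell(s_\ell)\le\xi_\ell\le\chi_\ell(s_\ell)\le1/h .
\]
The features contribute $s_0-o(1)$ to $\sum_v\xi_v/(1+\xi_v)$, so $\varsigma\ge1+\Omega(1)$. Next,
\[
B_\ell\le\frac{3\rho_\ell^6s_\ell}{(1-s_\ell)^3}\le\frac{3\chi_\ell(s_\ell)}{h^2},
\]
which gives $\sum_\ell B_\ell=O(\varsigma)$. Finally, $\rho_\ell^2g_\ell k_\ell=O(1)$ and $k_\ell^2g_\ell=O(n^{1-c/2})$. So Proposition~\ref{prop-rec} applies with $\kappa=c/10$.

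\medskip\noindent{\bf Case II: $w_\ell=\Omega(1)$ for some $\ell$.} Thin this layer so that $1+\Omega(1)\le s\le2$. Use the classical statistic $\Phi_{ij}=ns^{-\aleph}\sum_Sa_S$, summed over the self-avoiding paths from $i$ to $j$ in this layer with $\aleph=\lceil\log n/\log s\rceil$ edges. The proof of Proposition~\ref{prop-rec} applies if we regard each vertex as a hub and each edge as a step. Then $W_m=s^m$, and there are no short excursions and no forks inside steps. We obtain \eqref{eq-goal} with $x_\ell$ in place of $x$. Passing to $x$ multiplies the correlation by $\rho_\ell^2=\Omega(1)$.

\medskip\noindent{\bf Case III: $\mathsf W=\Omega(1)$ and $\max_\ell w_\ell\le\mathsf W/10$.} Discard $Y$ and the layers with $w_\ell<n^{-1+c/2}$. By \eqref{eq-H}, this loses only $o(1)$ from $\mathsf W$. Thin the other layers so that $s_\ell=1+\delta_\ell\le2$.

Let $\kappa=c/10$, and let $k_\ell$ be the least cutoff for which $\xi_\ell\ge n^\kappa w_\ell$. If $k_\ell=1$, thin the layer so that equality holds. Increasing a cutoff by one at most triples $\xi_\ell$, so $n^\kappa w_\ell\le\xi_\ell\le3n^\kappa w_\ell$. Therefore
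\[
\varsigma\ge\sum_\ell\xi_\ell-\max_\ell\xi_\ell\ge\tfrac12n^\kappa\mathsf W\ge\max_\ell\xi_\ell ,
\]
and $\aleph=O(1)$.

If $k_\ell=1$, then $g_\ell\le3$ and $B_\ell\le3\xi_\ell$. If $k_\ell\ge2$, then $k_\ell\le C\log n/\delta_\ell$, because $\rho_\ell^2\ge1/n$. Also $g_\ell\le2(g_\ell-1)\le6n^\kappa\delta_\ell/\rho_\ell^2$. Hence
\[
\rho_\ell^2g_\ell k_\ell\le n^{\kappa+o(1)},\qquad k_\ell^2g_\ell\le\frac{n^{\kappa+o(1)}}{w_\ell}\le n^{1-4\kappa+o(1)},\qquad
B_\ell\le\rho_\ell^6\sum_{d\ge0}s_\ell^d\,(s_\ell^{-d}g_\ell)^2\le Cn^{2\kappa}w_\ell .
\]
Thus $\sum_\ell B_\ell\le Cn^{2\kappa}\mathsf W=O(\varsigma^2)$, and Proposition~\ref{prop-rec} applies.

\medskip\noindent{\bf Running time.} Assume that $|s_\ell-1|+\rho_\ell\ge c$ for all $\ell$. We must arrange that the paths have length $O(\log n)$, which is always so in Case II. Let $\mathcal S$ be the set of layers with $s_\ell\ge1+c/2$.

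If $\sum_{\mathcal S}\rho_\ell^2\ge\tau h$, keep only these layers. Then Case II or III holds, and in Case III we have $k_\ell=O(\log n)$ and $\aleph=O(1)$.

Otherwise discard $\mathcal S$. Each layer contributes at most $2\rho_\ell^2/h$ to $F_h$, so $F_h$ remains at least $1+\tau$. Every remaining layer has $s_\ell\le1-c/2$ or $\rho_\ell\ge c/2$, so the cutoffs in Case I are bounded. In Case III there are two layers with $s_\ell>1$ and $\rho_\ell\ge c/2$. These two satisfy Case I for a smaller constant $h$, and we use that construction instead.\qed

\subsection{Proof of Theorem~\ref{thm-F}}

Each layer with $s_\ell>1-c$ has $\theta_\ell(s_\ell\wedge1)\ge c^4(1-c)$. Let $m_0=\lceil2/(c^4(1-c))\rceil$, so that $m_0$ such layers force $F\ge2$.

If $F\le1+o(1)$ along a subsequence, there are eventually fewer than $m_0$ such layers, and each has $\delta_\ell=o(1)$. Then \eqref{eq-H} holds and $F_h\le1+o(1)$ for every constant $h$. By Theorem~\ref{thm-gen}, weak recovery is impossible.

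Now let $F\ge1+\tau$, with $\tau\in(0,1)$ constant. Discarding all but $m_0$ of these layers preserves this inequality and ensures \eqref{eq-H}. Take $h\le c$. Since $\theta_\ell'\le\rho_\ell^{-4}$, we have
\[
F_h\ge s_0+\sum_\ell\theta_\ell(s_\ell\wedge1)-\frac{m_0h}{c^4}+\frac{c^2}h\max_\ell\delta_\ell .
\]
Either $s_0+\sum_\ell\theta_\ell(s_\ell\wedge1)\ge1+\tau$ or $\max_\ell\delta_\ell\ge\tau$. In both cases $F_h\ge1+\tau/2$ for a small constant $h$. Theorem~\ref{thm-gen} gives weak recovery in polynomial time.\qed

\appendix

\section{Supplementary proofs for Section~\ref{sec-lb}}

\subsection{Proof of Lemma~\ref{lem-K}}\label{app-K}

Let $b=\rho^2$, $N=\sum_iv(i)$ and $\psi(w)=n^{-1}\log\E e^{wN}$. By \eqref{eq-K}, $\cK\le\E e^{sN^2/2n}$. For $t>0$ and a standard normal $g$,
\begin{equation}\label{eq-HS}
\E e^{tN^2/2n}=\E_g\exp\big(n\psi(g\sqrt{t/n})\big).
\end{equation}
Hoeffding's lemma gives $\psi(w)\le bRw+w^2/2$. Inserting this in \eqref{eq-HS} with $t=s$ proves (a).

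For (b), assume by symmetry that $R\ge0$. The odd part of $\psi$ is $R\operatorname{artanh}(b\tanh w)$, so $\psi(w)\le\psi(|w|)$. For $w\ge0$ and $\tau=\tanh w$, direct differentiation gives
\[
\psi'(w)=\tau+\frac{1-\tau^2}{1-b^2\tau^2}\,b(R-b\tau)\le\max\{w,\ bR+(1-b^2)w\}.
\]
Since $t'\le1$, it follows that $\psi'(w)-w/t'\le\big(bR-(1/t'-1+b^2)w\big)_+$. Integrating,
\[
\psi(w)\le\frac{w^2}{2t'}+\frac{\theta(t')R^2}2 .
\]
Now use \eqref{eq-HS} and $sN^2/2n\le tN^2/2n+n(s-t)_+/2$.

For (c), the coefficient of $y_S$ in $\cK$ is $\rho^{2|S|}\sum\eta^{|E|}$, summed over the edge sets $E$ whose set of odd-degree vertices is $S$. It vanishes unless $|S|=2r$ is even. Such an $E$ is an edge-disjoint union of cycles and of $r$ paths that pair up $S$. The paths between two given vertices have total weight at most $\sum_{d\ge1}n^{d-1}\eta^d=s/(n(1-s))$. The sets of cycles have total weight at most $\exp(\sum_{d\ge3}s^d/2d)$. So the coefficient is at most
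\[
e^{s^3/(6(1-s))}\,(2r-1)!!\,(\chi(s)/n)^r .
\]
In the power series of $e^{n\chi(s)R^2/2}$, the $r$-th term alone gives $y_S$ the coefficient $(2r-1)!!\,(\chi(s)/n)^r$, and all other contributions are nonnegative.\qed

\subsection{Erasure layers and the proof of Lemma~\ref{lem-info}}\label{app-info}

Consider an erasure layer $H$ with rates $\alpha_\pm=O(1/n)$, and let $\bar\alpha=(\alpha_++\alpha_-)/2$. We record two facts.

First, let $\pi^0_H$ be the uniform law on the labelings consistent with $H$. It assigns an independent uniform sign to each component. The likelihood of a consistent labeling is proportional to $\prod_e(1-\alpha_{\sigma_e})$. So the posterior is
\begin{equation}\label{eq-tilt}
\pi_H(\sigma)\propto w(M(\sigma))\,\pi_H^0(\sigma),\qquad w(m)=e^{-\beta m^2/2n},\qquad\beta=\frac n2\log\frac{1-\alpha_-}{1-\alpha_+}.
\end{equation}

Second, given $\sigma$, every expected degree is at most $n\bar\alpha(1+|M(\sigma)|/n)$. A Bernoulli($\alpha$) variable is dominated by a Poisson variable of mean $-\log(1-\alpha)$. So the component of a vertex is dominated by a Poisson Galton--Watson tree with mean
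\begin{equation}\label{eq-GW}
s'=n\bar\alpha\big(1+|M(\sigma)|/n+O(1/n)\big).
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem-info}]
If $s\ge2$, use $I(x;G)\le I(x;\sigma)\le n\rho^2$. Otherwise pass to the erasure layer, for which $|\beta|\le s+O(1/n)$. If $\beta>1$, raise $\alpha_-$ until $\beta=1$; this only adds information. We then have $-3\le\beta\le1$ and $n\bar\alpha\le1+2\delta+O(1/n)$.

Under the prior $\pi^*\propto1/w$, the posterior would be exactly $\pi_H^0$. The chain rule for relative entropy and \eqref{eq-R} give
\[
\E\,\KL(\pi_H\|\pi_H^0)\le\KL(\text{uniform}\,\|\,\pi^*)=\log\E e^{\beta M(\sigma)^2/2n}-\frac\beta2\le\log(n+1)+2 .
\]

Given $\sigma$, each $x(i)$ is the output of a channel with input $\sigma(i)$ and $a=\pm\rho$. Apply Lemma~\ref{lem-erasure} with $U=H$. It shows that $I(x;H)\le I(H;T,\sigma|_T)$, where $T$ contains each subject independently with probability $\rho^2$. Let $n_T$ be the number of components that meet $T$. The marginal of $\pi_H^0$ on $T$ is uniform on $2^{n_T}$ labelings. Therefore
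\[
I(x;H)\le(\log2)\,\E(|T|-n_T)+\E\,\KL(\pi_H\|\pi^0_H).
\]

The quantity $|T|-n_T$ is at most the number of points of $T$ joined to another point of $T$. Hence its mean is at most $n\rho^2\,\E q$. Here $q$ is the probability that the tree in \eqref{eq-GW} contains a marked vertex, when each vertex is marked with probability $\rho^2$. We may increase $s'$ so that $1\le s'\le C$. Then
\[
q\le\rho^2+1-e^{-s'q}\le\rho^2+s'q-q^2/C,
\]
so $q\le C(\rho+s'-1)$ and $\E q\le C(\rho+\delta+n^{-1/2})$. The lemma follows, since $\sqrt n\rho^2\le n\rho^3+1$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem-faint}}\label{app-faint}

Put $t=n\chi(s)$, so that $n\rho^4s\le t\le A/c$. Let $m_S=\E[\sigma_S\mid H]$, which vanishes when $|S|$ is odd. By Bayes' formula,
\[
\Lambda_x=\E\Big[\prod_i(1+\rho x(i)\sigma(i))\Bigm|H\Big]=\sum_S\rho^{|S|}x_Sm_S .
\]
Call $S$ \emph{paired} if it meets every component of $H$ in an even number of points. In that case $m_S=\sigma_S$. Fix an integer $K\ge2$ and write
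\[
\Lambda_x=1+U_x+V_x,\qquad U_x=\sum_{2\le|S|\le K}\rho^{|S|}x_S\sigma_S\mathbf 1\{S\text{ paired}\}.
\]
Norms and inner products below are in $L^2$ of the law of $H$. All constants may depend on $c$ and $A$, and we indicate any other dependence.

\medskip\noindent{\bf Step 1: components.} Let $\mathsf C_i$ be the component of $i$. For every integer $q\ge1$,
\begin{equation}\label{eq-comp}
\E(|\mathsf C_1|-1)^q\le C_qs .
\end{equation}
Indeed, when $|M(\sigma)|\le cn/2$, the tree in \eqref{eq-GW} has mean at most $\min\{2s,1-c/3\}$, and the bound is standard. The opposite event has probability $e^{-\Omega(n)}$, and given any $\sigma$ the vertex $1$ has a neighbor with probability at most $2s$.

Fix $r$ subjects and a partition of them into $j<r$ blocks. Choose a representative of each block. Exchangeability of the other $r-j$ subjects and H\"older's inequality give
\begin{equation}\label{eq-part}
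\Pb(\text{the components induce this partition})\le\frac{\E(|\mathsf C_1|-1)^{r-j}}{(n-r)^{r-j}}\le C_r\,s\,n^{j-r}.
\end{equation}

If $S$ is paired, then $H$ contains a forest made of edge-disjoint paths that pair up $S$. The signs $\sigma_e$ on a forest are independent and uniform, so a given forest with $d$ edges is present with probability $\eta^d$. A union bound gives, for even $k=|S|$,
\begin{equation}\label{eq-wick}
\Pb(S\text{ paired})\le(k-1)!!\Big(\frac s{n(1-s)}\Big)^{k/2}.
\end{equation}

\medskip\noindent{\bf Step 2: the main term.} Expand $\langle U_x,U_{x'}\rangle$ as a sum over pairs $(S,S')$. We have $\sum_{|S|=k}y_S\le n^k(R^k/k!+C_k/n)$. By \eqref{eq-wick}, the terms with $S=S'$ thus contribute at most $e^{tR^2/2}-1+C_Kt/n$.

Group the other terms according to $a=|S\triangle S'|\ge1$, $d=|S\cap S'|$ and $|S|$. By exchangeability, $\E[\sigma_S\sigma_{S'};S,S'\text{ paired}]$ is constant on each group. If both sets are paired, no component contains exactly one point of $S\cup S'$. So by \eqref{eq-part} this constant is at most $C_Ks\,n^{-(a+d)/2}$ in absolute value.

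Let $\varpi(x)=1+|M(x)|/\sqrt n$ and $\varpi=\varpi(x)+\varpi(x')$. The sum of $x_Sx'_{S'}$ over a group is at most $C_Kn^d(\sqrt n\,\varpi)^a$ in absolute value. To see this, remove the distinctness constraints on the indices by inclusion--exclusion. An index of $S\triangle S'$ that is not merged with another gives the factor $M(x)$ or $M(x')$, and every other free index gives at most $n$.

Since $a+2d=|S|+|S'|\ge4$, a group contributes at most
\[
C_Ks\,(n\rho^4)^{(a+2d)/4}n^{-a/4}\varpi^a\le C_Kt\,n^{-1/4}\varpi^{2K}.
\]
Therefore
\begin{equation}\label{eq-U}
\langle U_x,U_{x'}\rangle\le e^{tR^2/2}-1+C_Kt\,n^{-1/4}\big(\varpi(x)^{2K}+\varpi(x')^{2K}\big).
\end{equation}

\medskip\noindent{\bf Step 3: small unpaired sets.} Let $|S|=k\le K$ be even, and suppose that exactly $j\ge2$ components meet $S$ in an odd number of points. Condition on $H$ and on the labels outside these components. Let $b_1,\dots,b_j$ be the label sums of these components, each determined up to sign, and let $M_0$ be the label sum outside them. By \eqref{eq-tilt}, the conditional mean of $\sigma_S$ has absolute value
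\[
\frac{\big|\sum_{\varepsilon\in\{\pm1\}^j}\varepsilon_1\cdots\varepsilon_j\,w(M_0+\sum_i\varepsilon_ib_i)\big|}{\sum_{\varepsilon\in\{\pm1\}^j}w(M_0+\sum_i\varepsilon_ib_i)}.
\]
Put
\[
D=\sum_{i\in S}|\mathsf C_i|,\qquad X=\sqrt{\frac sn}\;D\Big(1+\frac{|M(\sigma)|+D}{\sqrt n}\Big).
\]
We claim that the ratio is at most $C_KX^j$. This is trivial if $X>1$. Otherwise, since $|\beta|\le2s$, the function $w$ varies by a bounded factor on the interval $|m-M(\sigma)|\le2D$. The numerator is a $j$-fold finite difference, so it is at most $(2D)^j\sup|w^{(j)}|$ over that interval. The claim follows from
\[
|w^{(j)}(m)|\le C_j(s/n)^{j/2}(1+|m|/\sqrt n)^jw(m).
\]

By \eqref{eq-comp}, $\E X^q\le C_{K,q}(s/n)^{q/2}$ for every $q$. When there are $j$ odd components, $S$ is split into at most $(k+j)/2$ blocks. By \eqref{eq-part}, this has probability at most $C_Kn^{-(k-j)/2}$. Jensen's inequality, followed by H\"older's inequality with exponent $k$, gives
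\begin{equation}\label{eq-low}
\E[m_S^2;\ S\text{ not paired}]\le C_K\sum_{j=2}^k(s/n)^jn^{-(k-j)/2+1/2}\le C_K\,s\,n^{-k/2-1/2}.
\end{equation}

\medskip\noindent{\bf Step 4: large sets.} Let $\mathcal G(z)=\sum_{S\ne\emptyset}z^{|S|}\E m_S^2$ and $z_0=2\sqrt{A/n}$. We claim that $\mathcal G(z_0)\le Cs$.

Suppose first that $s\le\frac14$. Then $H$ can be obtained by deleting edges from the erasure layer with rates $\alpha_\pm=2\eta$. In that layer $\beta=0$, so $m_S^2=\mathbf 1\{S\text{ paired}\}$. Applying \eqref{eq-wick} with $2s$ in place of $s$ gives $\mathcal G(z_0)\le e^{2nsz_0^2}-1\le Cs$.

Suppose next that $s>\frac14$, and let $\sigma'$ be a posterior sample given $H$. Then
\[
1+\mathcal G(z_0)=\E\prod_i(1+z_0\sigma(i)\sigma'(i))\le\E e^{z_0\langle\sigma,\sigma'\rangle}.
\]
The erasure channel has $\E_Qa^2=\eta+\eta'^2/(1-\eta)=s_H/n$, where $s_H=s+O(1/n)$. Let $N$ be a sum of $n$ independent uniform signs. Lemma~\ref{lem-rep}(a) and \eqref{eq-R} give
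\[
\Pb\big(|\langle\sigma,\sigma'\rangle|\ge r\sqrt n\big)^2\le\E\big[e^{s_HN^2/2n};\ |N|\ge r\sqrt n\big]\le Ce^{-cr^2/4}.
\]
So $\mathcal G(z_0)\le C\le4Cs$, which proves the claim.

Since $\rho^2\le z_0/2$ and $\mathcal G$ has no linear term, the claim implies
\begin{equation}\label{eq-high}
\mathcal G(\rho^2)\le Ct,\qquad\sum_{|S|>K}\rho^{2|S|}\E m_S^2\le C2^{-K}t .
\end{equation}

\medskip\noindent{\bf Step 5: conclusion.} By Parseval's identity in $x$, \eqref{eq-low} and \eqref{eq-high},
\[
\E_x\|U_x\|^2\le Ct,\qquad\E_x\|V_x\|^2\le\big(C2^{-K}+C_Kn^{-1/2}\big)t .
\]
Define
\[
\mathsf e(x)=C_Kt\,n^{-1/4}\varpi(x)^{2K}+2^{-K/2}\|U_x\|^2+2^{K/2}\|V_x\|^2 .
\]
As $\E_H\Lambda_x=1$, we have $\E_H[\Lambda_x\Lambda_{x'}]=1+\langle U_x+V_x,U_{x'}+V_{x'}\rangle$. By \eqref{eq-U} and Cauchy--Schwarz, this is at most
\[
e^{tR^2/2}+\mathsf e(x)+\mathsf e(x')\le e^{tR^2/2+\mathsf e(x)+\mathsf e(x')}.
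\]
Finally, $\E\,\mathsf e(x)\le(C2^{-K/2}+C_Kn^{-1/4})t$. Letting $K\to\infty$ slowly with $n$ proves the lemma.\qed

\section{Proof of Lemma~\ref{lem-color}}\label{app-color}

Color the subjects and features independently and uniformly with $m$ colors. Call $S$ \emph{colorful} if its subjects and features receive distinct colors. This has a probability $q_S\ge m!/m^m\ge e^{-m}$, which depends only on their number. The statistic
\[
\Phi'=\sum_Sa_S\,\mathbf 1\{S\text{ colorful}\}/q_S
\]
has conditional mean $\Phi$ given the data. By Lemma~\ref{lem-mom}, every $\E[a_Sa_{S'}]$ is nonnegative, so $\E\Phi'^2\le e^m\E\Phi^2$. Let $\widetilde\Phi$ be the average of $\Phi'$ over $\lceil ne^m\rceil$ independent colorings. It has the required error.

To compute $\Phi'$, extend paths one subject at a time by dynamic programming. A state records the first and current subjects, the first and current views, the set of colors used, the number of steps, and the length of the current step. Distinct colors enforce properness. The link factors at a subject are determined by the two views that meet there. Cycles are closed using the first subject and view, and each is divided by its number of listings. There are $2^m(npLm)^{O(1)}$ states and transitions. The number of layers thus enters the running time only polynomially.\qed

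\begin{thebibliography}{DKMZ11}\small

\bibitem[AB20]{AB20} E.~Abbe and E.~Boix-Adser\`a. An information-percolation bound for spin synchronization on general graphs. \emph{Ann. Appl. Probab.}, 2020.

\bibitem[AMM+18]{AMM18} E.~Abbe, L.~Massouli\'e, A.~Montanari, A.~Sly and N.~Srivastava. Group synchronization on grids. \emph{Math. Stat. Learn.}, 2018.

\bibitem[AYZ95]{AYZ95} N.~Alon, R.~Yuster and U.~Zwick. Color-coding. \emph{J. ACM}, 1995.

\bibitem[BMV+18]{BMV18} J.~Banks, C.~Moore, R.~Vershynin, N.~Verzelen and J.~Xu. Information-theoretic bounds and phase transitions in clustering, sparse PCA, and submatrix localization. \emph{IEEE Trans. Inform. Theory}, 2018.

\bibitem[CLM22]{CLM22} S.~Chen, S.~Liu and Z.~Ma. Global and individualized community detection in inhomogeneous multilayer networks. \emph{Ann. Statist.}, 2022.

\bibitem[CNS22]{CNS22} A.~Chatterjee, S.~Nandy and R.~Sadhu. Detecting planted partition in sparse multi-layer networks. arXiv:2209.07554.

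\bibitem[DKMZ11]{DKMZ11} A.~Decelle, F.~Krzakala, C.~Moore and L.~Zdeborov\'a. Asymptotic analysis of the stochastic block model for modular networks and its algorithmic applications. \emph{Phys. Rev. E}, 2011.

\bibitem[DSMM18]{DSMM18} Y.~Deshpande, S.~Sen, A.~Montanari and E.~Mossel. Contextual stochastic block models. In \emph{NeurIPS}, 2018.

\bibitem[GHL26]{GHL26} S.~Gong, D.~Huang and Z.~Li. Fundamental limits of community detection in contextual multi-layer stochastic block models. arXiv:2602.08173.

\bibitem[HS17]{HS17} S.~B. Hopkins and D.~Steurer. Efficient Bayesian estimation from few samples: community detection and related problems. In \emph{FOCS}, 2017.

\bibitem[Li25]{Li25} Z.~Li. The algorithmic phase transition in correlated spiked models. arXiv:2511.06040.

\bibitem[Li26]{Li26} Z.~Li. Algorithmic contiguity from low-degree heuristic II: predicting detection-recovery gaps. arXiv:2604.17410.

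\bibitem[LM26]{LM26} T.~Le Minh. Learning from multiple networks at the community recovery boundary. arXiv:2612.46457.

\bibitem[LS23]{LS23} C.~Lu and S.~Sen. Contextual stochastic block model: sharp thresholds and contiguity. \emph{J. Mach. Learn. Res.}, 2023.

\bibitem[Mas14]{Mas14} L.~Massouli\'e. Community detection thresholds and the weak Ramanujan property. In \emph{STOC}, 2014.

\bibitem[MN23]{MN23} Z.~Ma and S.~Nandy. Community detection with contextual multilayer networks. \emph{IEEE Trans. Inform. Theory}, 2023.

\bibitem[MNS15]{MNS15} E.~Mossel, J.~Neeman and A.~Sly. Reconstruction and estimation in the planted partition model. \emph{Probab. Theory Related Fields}, 2015.

\bibitem[MNS18]{MNS18} E.~Mossel, J.~Neeman and A.~Sly. A proof of the block model threshold conjecture. \emph{Combinatorica}, 2018.

\bibitem[MP18]{MP18} A.~Makur and Y.~Polyanskiy. Comparison of channels: criteria for domination by a symmetric channel. \emph{IEEE Trans. Inform. Theory}, 2018.

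\bibitem[PW20]{PW20} Y.~Polyanskiy and Y.~Wu. Application of the information-percolation method to reconstruction problems on graphs. \emph{Math. Stat. Learn.}, 2020.

\bibitem[YLS24]{YLS24} X.~Yang, B.~Lin and S.~Sen. Fundamental limits of community detection from multi-view data: multi-layer, dynamic and partially labeled block models. arXiv:2401.08167.

\bibitem[YSL26]{YSL26} X.~Yang, S.~Sen and Y.~M. Lu. Sharp spectral thresholds for multi-view spiked Wigner models. arXiv:2605.19894.

\end{thebibliography}
\end{document}
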